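# The block Lasso in the sparse varying coefficient model: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The main result of Klopp and Pensky [KP, Theorem 2] is a non-asymptotic risk bound for the block Lasso in the sparse varying coefficient model. For well-conditioned designs it matches their minimax lower bound up to a logarithm. Their proof has five lemmas. It uses the matrix and scalar Bernstein inequalities, the Hanson–Wright inequality, a cone argument imported from [BRT], and a thresholded oracle vector. I know of no other proof; related later work such as [YZ] and [LZWR] treats different estimators. All references to [KP] are to the arXiv text, which I have not compared with the journal version.

**The theorem cannot be proved exactly as printed, because it is false.** This paper gives a counterexample and a short proof of the corrected result.

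* **Same hypotheses.** The full bound of [KP] holds under their hypotheses, several of which can be dropped. One minimises the same criterion, with the same tuning parameter, over vectors that do not use too many covariates (Theorem 1(i)).
* **Same estimator.** The bound holds for the unmodified block Lasso if the design conditions count effective *blocks* rather than covariates (Theorem 1(ii)).
* **One cannot keep both.** The printed statement fails by a power of $n$, even with one relevant covariate and identity covariance (Theorem 2).

Section 5 shows that no correction is needed for the three example designs of [KP] in the usual parameter range.

The proof of Theorem 1 is Section 3. Its only external ingredient is the matrix Chernoff inequality. It compares the estimator directly with the true coefficients, so it needs no oracle vector and no cone. One application of Hölder's inequality covers all the smoothness classes.

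The tools are known. Measuring sparsity by a capped $\ell_1$ norm follows [ZZ]. The Gaussian linearisation of the noise is as in [HKZ]. Part (ii) uses Oliveira's transfer principle [O], reproved here in three lines (see [BRS] for a group version), and a convexity device from [BvdG]. The counterexample is inspired by the two-basis examples of [DH].

## 2. Statements

### Model and assumptions

We observe $n\ge3$ independent copies of $(W,t,Y)$, where
$$Y=W^\top f(t)+\sigma\xi$$
and $W\in\mathbb R^p$, $t\in[0,1]$, $\xi$ are independent. Expand $f_j=\sum_{l\ge0}a_{jl}\phi_l$ in an orthonormal basis of $L_2[0,1]$. Put $\phi=(\phi_0,\dots,\phi_L)^\top$ and $\Omega=\mathbb E WW^\top$. The symbol $\|\cdot\|$ denotes the Euclidean, operator or $L_2$ norm.

Fix $\mu\ge1$ and an integer $k$ with $1\le s+s_0\le k\le p$.

**(H1)** Exactly $s$ of the $f_j$, indexed by $\mathcal J$, are non-constant. Another $s_0$ are constant, and the rest vanish. For $j\in\mathcal J$,
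$$\sum_l|a_{jl}|^{\nu_j}(l+1)^{\nu_jr_j'}\le C_a^{\nu_j},\qquad r_j'=r_j+\tfrac12-\tfrac1{\nu_j},$$
where $1\le\nu_j<\infty$ and $r_j^*:=\min(r_j,r_j')\ge2$.

**(H2)** We have $\phi_0=1$ and $\sum_{l\le m}\phi_l^2\le C_\phi^2(m+1)$ for all $m$. The density of $t$ is at most $g_2$. The eigenvalues of $\Phi=\mathbb E\phi(t)\phi(t)^\top$ lie in $[\phi_-,\phi_+]$, with $\phi_->0$.

**(H3)** $\mathbb Ee^{u\xi}\le e^{K^2u^2/2}$ for all real $u$.

**(H4)** We have $x^\top\Omega x\ge\omega\|x\|^2$ for $2k$-sparse $x$, with $\omega>0$. Also $\mathbb EW_j^4\le V$ for all $j$, and $\mathbb P(W\notin\mathcal W)\le2p^{-2\mu}$, where
$$\mathcal W=\{w:\ \|w_\Lambda\|\le U\text{ whenever }|\Lambda|\le k\}.$$
Write $\omega_m$ for the maximum of $x^\top\Omega x$ over $m$-sparse unit vectors.

**(H5)** With $R=C_\phi^2U^2(L+1)$ and $\ell=\mu\log(p+L)$,
$$L+1\ge\sqrt n,\qquad n\ge\frac{64kR\ell}{\phi_-\omega},\qquad n\ge3C_a^2g_2s\,\omega_s,\qquad p^\mu\ge\max\Big\{2n,\frac{\sqrt{2V}\,n}{8\sqrt k\,U^2\ell}\Big\}.$$

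### The estimators

Let $d=\lfloor\log n\rfloor$. For each covariate $j$, split $\{0,\dots,L\}$ into $\{0\}$ and consecutive intervals of length $d$ or $d+1$; the last may be shorter. These are the *blocks* $G$. Put $\|\alpha\|_{2,1}=\sum_G\|\alpha_G\|$.

Let $X$ be the $n\times p(L+1)$ matrix with entries $n^{-1/2}W_{ij}\phi_l(t_i)$, and let $y=n^{-1/2}(Y_i)_i$. For $h\in(0,1)$ and a numerical constant $C_\omega$, the criterion of [KP] is
$$F(\alpha)=\|y-X\alpha\|^2+\delta\|\alpha\|_{2,1},\qquad \delta=2(\sigma C_\omega K\sqrt\mu+1)\sqrt{\frac{(1+h)\phi_+\omega_1\log p}{n}}.$$
A *block Lasso* is any minimiser $\hat a$ of $F$. It yields $\hat f_j=\sum_{l\le L}\hat a_{jl}\phi_l$.

With $a=(a_{jl})_{j\le p,\,l\le L}$, define
$$\lambda=\frac{\phi_-\omega}4,\qquad\bar\lambda=2\phi_+\omega_1,\qquad\tau=\frac\delta\lambda,\qquad D=1+\sum_G\min\Big(1,\frac{\|a_G\|}\tau\Big).$$
Thus $D$ is the effective number of blocks.

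Call a vector $u$ *stable* if $\|Xu\|^2\ge\lambda\|u\|^2$. Let $\hat m$ be the largest $m\le p$ such that every vector using at most $2m$ covariates is stable. A *restricted block Lasso* is any minimiser of $F$ among vectors using at most $\hat m$ covariates.

A block Lasso that uses at most $\hat m$ covariates is automatically a restricted one. The restriction does not involve $s,s_0,r_j,\nu_j$ or $C_a$. It does have two costs: it is not convex, and it uses the design bound $\lambda$. If $k$ is known instead, one may replace $\hat m$ by $k$.

**Theorem 1.** *Assume (H1)–(H5) and $C_\omega\ge12$. With probability at least $1-5p^{-\mu}$, the bound*
$$\|\hat f-f\|^2\le17\tau^2D\le51(s+s_0)\tau^2+68\sum_{j\in\mathcal J}C_a^{\frac2{2r_j+1}}\,\tau^{\frac{4r_j}{2r_j+1}}\,d^{-\frac{2r_j^*}{2r_j+1}}\tag{1}$$
*holds*

*(i) for every restricted block Lasso;*

*(ii) for every block Lasso, if $k\ge32(\bar\lambda/\lambda)D$.*

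### Comparison with the printed theorem

In [KP], $k=s+s_0$, and $\omega$ and $\omega^*$ are the lower and upper sparse eigenvalues of $\Omega$ of order $k(1+\log n)$. Their hypotheses are (H1)–(H5) together with the following, which we do not need:

* the density of $t$ is bounded below, and $\mathbb E\xi^2=1$;
* their (A6): $k(1+\log n)\le p$ and $\log n\ge C_\omega\phi_+\omega_{k\log n}/(\phi_-\omega)$;
* $p^\mu\ge2L/\log n$ and $n\ge R\mu\log p/(g_2\omega_s)$;
* the constant 64 in (H5) is multiplied by $\phi_+\omega^*/(h^2\phi_-\omega)\ge1$.

As in their Lemma 1, one set $\mathcal W\subset\mathbb R^p$ serves all $\Lambda$. As in their Lemma 2, $C_\omega$ must exceed a numerical constant. We normalise $K$ so that Gaussian noise has $K=1$; other conventions only change the number 12.

They claim that, with probability at least $1-8p^{-\mu}$, the block Lasso has $\|\hat f-f\|^2\le\Delta$, where
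$$\Delta=\frac{C_a^2s}{n^2}+C_B\kappa\Big[(s+s_0)\varepsilon+\sum_{j\in\mathcal J}C_a^{\frac2{2r_j+1}}\varepsilon^{\frac{2r_j}{2r_j+1}}(\log n)^{-\frac{2r_j^*}{2r_j+1}}\Big],$$
$$\kappa=\frac{(1+h)\phi_+\omega^*}{(1-h)\phi_-\omega},\qquad\varepsilon=\frac{(C_\omega\sigma^2K^2\mu+1)\log p}{n(1-h)\phi_-\omega},$$
and $C_B$ is numerical. I have rewritten their exponent of $\log n$ using $(2-\nu)_+-2\nu r=-2\nu r^*$.

Since $\tau^2\le128C_\omega\kappa\varepsilon$, $\kappa\ge1$ and $d\ge\frac12\log n$, **the right side of (1) is at most $\Delta$, with $C_B=2^{15}C_\omega$.** Nothing is lost in the rate, the logarithms, the condition number or the probability.

**Theorem 2.** *Fix any $C_\omega>1$. Along a sequence $n\to\infty$ there are models satisfying all hypotheses of [KP, Theorem 2], with $s=1$, $s_0=0$, $\Omega=I$, uniform $t$ and Gaussian noise, for which $\Delta=O(n^{-3/5})$. Yet, with probability tending to one, every block Lasso has*
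$$\|\hat f-f\|^2\ge(1-o(1))\,n^{-1/3}.$$

## 3. Proof of Theorem 1

Let $\rho_j=\sum_{l>L}a_{jl}\phi_l$. Then
$$y=Xa+e+b,\qquad e_i=\frac{\sigma\xi_i}{\sqrt n},\qquad b_i=\frac{W_i^\top\rho(t_i)}{\sqrt n}.$$
We use freely that $\phi_-\le1\le\phi_+$ (because $\Phi_{00}=1$), that $C_\phi,g_2,\ell\ge1$, and that $\lambda\tau^2=\delta^2/\lambda\ge1/n$.

### Step 1. A deterministic inequality

**Lemma 1.** *Suppose that*
$$\max_G\|X_G\|^2\le\bar\lambda,\qquad\max_G\|X_G^\top e\|\le\delta/4,\qquad\|b\|^2\le2/n.\tag{2}$$
*Let $F(a+v)\le F(a)$. Then $\|v\|^2\le16\tau^2D$ in each of these cases:*

*(a) $v$ is stable;*

*(b) for some integer $q\ge1+32(\bar\lambda/\lambda)D$, every vector with at most $q$ non-zero blocks is stable.*

*Proof.* The inequality $F(a+v)\le F(a)$ reads
$$\|Xv\|^2\le2\langle e+b,Xv\rangle+\delta\big(\|a\|_{2,1}-\|a+v\|_{2,1}\big).$$
By (2), $2\langle e,Xv\rangle\le\frac\delta2\|v\|_{2,1}$ and $2\langle b,Xv\rangle\le\frac12\|Xv\|^2+\frac4n$. By the triangle inequality,
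$$\|v_G\|+\|a_G\|-\|a_G+v_G\|\le2\min(\|v_G\|,\|a_G\|).$$
Therefore
$$\|Xv\|^2+\delta\|v\|_{2,1}\le4\delta\sum_G\min(\|v_G\|,\|a_G\|)+\frac8n\le\frac\lambda2\|v\|^2+8\lambda\tau^2D.\tag{3}$$
The last step uses $4\delta\|v_G\|\le\frac\lambda2\|v_G\|^2+8\lambda\tau^2$ when $\|a_G\|>\tau$, and $4\delta\|a_G\|=4\lambda\tau\|a_G\|$ otherwise. Case (a) follows at once.

For (b), assume $v\neq0$. Let $Z_1,\dots,Z_q$ be independent, each equal to the one-block vector $\|v\|_{2,1}v_G/\|v_G\|$ with probability $\|v_G\|/\|v\|_{2,1}$. Then $\mathbb EZ_i=v$, and $Z=\sum_iZ_i$ is stable. With $M=X^\top X-\lambda I$,
$$0\le\mathbb EZ^\top MZ\le q(q-1)\,v^\top Mv+q\bar\lambda\|v\|_{2,1}^2.$$
If $\|v\|_{2,1}\le16\tau D$, this gives $\|Xv\|^2\ge\lambda\|v\|^2-\frac\delta2\|v\|_{2,1}$. Then (3) yields
$$\|v\|^2+\tau\|v\|_{2,1}\le16\tau^2D.\tag{4}$$
If instead $\|v\|_{2,1}>16\tau D$, shrink $v$ until $\|v\|_{2,1}=16\tau D$. Convexity preserves $F(a+v)\le F(a)$, so (4) applies and forces $v=0$, a contradiction. ∎

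### Step 2. Approximation

**Lemma 2.** *For $j\in\mathcal J$,*
$$\|\rho_j\|^2\le2C_a^2(L+1)^{-4},\qquad\|\rho_j\|_\infty^2\le6C_a^2C_\phi^2(L+1)^{-3}.\tag{5}$$
*Moreover,*
$$D\le3(s+s_0)+4\sum_{j\in\mathcal J}x_j,\qquad x_j=\big(C_ad^{-r_j^*}/\tau\big)^{2/(2r_j+1)}.\tag{6}$$

*Proof.* Fix $j\in\mathcal J$ and drop it from the notation. For a finite set $I$ of positive indices, put $c_I=(\sum_{l\in I}|a_l|^\nu(l+1)^{\nu r'})^{1/\nu}$. Since $r'-r^*=(\frac12-\frac1\nu)_+$, Hölder's inequality gives
$$\|a_I\|\le|I|^{r'-r^*}(\min I)^{-r'}c_I.\tag{7}$$

For $I=[m,2m)$ this gives $\|a_I\|\le C_am^{-2}$. By Cauchy–Schwarz, $|\sum_{l\in I}a_l\phi_l|\le\sqrt2C_aC_\phi m^{-3/2}$. Summing the geometric series over $m=2^i(L+1)$ proves (5).

Now let $I_0=\{0\},I_1,I_2,\dots$ be the blocks. For $i\ge1$, (7) gives $\|a_{I_{i+1}}\|\le\sqrt2\,d^{-r^*}i^{-r'}c_{I_{i+1}}$. Let $1/\nu+1/\nu'=1$. Since $\sum_ic_{I_i}^\nu\le C_a^\nu$ and $r'\ge2$, every integer $J\ge1$ satisfies
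$$\sum_{i>J}\|a_{I_i}\|\le\sqrt2\,C_ad^{-r^*}\big\|(i^{-r'})_{i\ge J}\big\|_{\ell_{\nu'}}\le3C_ad^{-r^*}J^{1/2-r}.$$
Take $J=\lceil x\rceil$. This covariate then contributes at most $J+1+3x^{r+1/2}J^{1/2-r}\le2+4x$ to $D$. Each constant $f_j$ contributes at most 1, which proves (6). ∎

### Step 3. The random design and the noise

We use the matrix Chernoff inequality [T, Theorem 1.1] in the following form. Let $\bar Z$ be the mean of $n$ independent copies of an $m\times m$ random matrix $Z$ with $0\preceq Z\preceq BI$. For $\beta>0$,
$$\begin{aligned}\mathbb EZ\succeq\beta I&\ \Longrightarrow\ \mathbb P\big(\lambda_{\min}(\bar Z)<\beta/3\big)\le me^{-n\beta/(4B)},\\ \mathbb EZ\preceq\beta I&\ \Longrightarrow\ \mathbb P\big(\lambda_{\max}(\bar Z)>2\beta\big)\le me^{-n\beta/(4B)}.\end{aligned}\tag{8}$$

**Lemma 3.** *With probability at least $1-5p^{-\mu}$, (2) holds and every vector using at most $2k$ covariates is stable.*

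*Proof.* Let $\chi=\mathbf 1\{W\in\mathcal W\}$. By Cauchy–Schwarz and (H5),
$$\mathbb EW_j^2(1-\chi)\le\sqrt{2V}p^{-\mu}\le\frac{8\sqrt kU^2\ell}n\le\frac{\omega}{8\sqrt k\,(L+1)}.\tag{9}$$
Summing over $k$ coordinates gives $k\omega\le U^2+k\omega/8$, so $U^2\ge k\omega/2$. Then (H5) gives $n\ge k^2(L+1)$, and hence
$$k^2\le\sqrt n\le L+1\le n.\tag{10}$$
We now exclude five events, each of probability at most $p^{-\mu}$.

*1. Truncation.* All $W_i$ lie in $\mathcal W$, except with probability $2np^{-2\mu}\le p^{-\mu}$. We may therefore insert the factor $\chi$ below.

*2. Stability.* For $|\Lambda|=\min(2k,p)$, take $Z=\chi W_\Lambda W_\Lambda^\top\otimes\phi(t)\phi(t)^\top$, so that $B=2R$. By (9) and (10), the matrix $\mathbb E(1-\chi)W_\Lambda W_\Lambda^\top$ has trace at most $\omega/4$. Thus $\mathbb EZ\succeq\frac34\omega\phi_-I=3\lambda I$. By (8) and a union bound over $\Lambda$, stability fails with probability at most $p^{2k}(L+1)e^{-6k\ell}\le p^{-\mu}$.

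*3. Block norms.* Take $Z=\chi W_j^2\phi(t)\phi(t)^\top$, with $B=R$ and $\beta=\phi_+\omega_1$. By (8), the first bound in (2) fails with probability at most $p(L+1)e^{-16\ell}\le p^{-\mu}$.

*4. Bias.* If $s=0$, then $b=0$. Otherwise take the scalar $Z=\chi(W^\top\rho(t))^2$. By (5) and (H5),
$$\mathbb EZ\le\frac{2g_2\omega_ssC_a^2}{n^2}\le\frac1n,\qquad Z\le\frac{6RsC_a^2}{n^2}\le\frac{2R}{ng_2\omega_s}\le\frac1{32\ell}.$$
By (8), the third bound in (2) fails with probability at most $e^{-8\ell}\le p^{-\mu}$.

*5. Noise.* Condition on a design satisfying the first bound in (2). Let $A=X_G/\sqrt{\bar\lambda}$ and $\boldsymbol\xi=(\xi_i)_i$, and let $\gamma$ be an independent standard Gaussian vector in $\mathbb R^{|G|}$. By (H3),
$$\mathbb E\exp\frac{\|A^\top\boldsymbol\xi\|^2}{4K^2}=\mathbb E\exp\frac{\langle\boldsymbol\xi,A\gamma\rangle}{\sqrt2K}\le\mathbb E\exp\frac{\|\gamma\|^2}4=2^{|G|/2}\le n.$$
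There are at most $pn$ blocks. By Markov's inequality, except with probability $pn^2p^{-4\mu}\le p^{-\mu}$,
$$\max_G\|X_G^\top e\|\le4\sigma K\sqrt{\bar\lambda\mu\log p/n}.\tag{11}$$
This is at most $\delta/4$ because $C_\omega\ge12$. ∎

### Conclusion

Work on the event of Lemma 3, and put $v=\hat a-a$.

In case (i), $\hat m\ge k\ge s+s_0$, so $a$ is a competitor and $F(\hat a)\le F(a)$. The vector $v$ uses at most $2\hat m$ covariates, so Lemma 1(a) applies. In case (ii), Lemma 1(b) applies with $q=2k$.

In both cases $\|v\|^2\le16\tau^2D$. By (5) and (H5), $\sum_j\|\rho_j\|^2\le2sC_a^2/n^2\le1/(n\lambda)\le\tau^2$. Parseval's identity gives $\|\hat f-f\|^2\le17\tau^2D$, and (6) gives the second inequality in (1). ∎

## 4. Proof of Theorem 2

We take a signal with many small coefficients. We then reproduce it exactly on the sample, at a much smaller penalty, using irrelevant covariates.

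**The model.** Let $z\to\infty$ through powers of 2. Set
$$n=z^{12},\quad N=z^4,\quad p=n^3,\quad\mu=1,\quad h=\tfrac12,\quad\sigma=\tfrac1{12}.$$
Let $L$ be a multiple of $d$ in $[\sqrt n,2\sqrt n]$. Take $t$ uniform and $\xi$ standard Gaussian.

Let $\phi_0,\dots,\phi_{N-1}$ be the first $N$ Walsh functions. They take the values $\pm1$, equal 1 on $[0,1/N)$, and span the step functions on the dyadic intervals of length $1/N$. Complete the basis with the finer Haar wavelets in their usual order. We have $\sum_{l<m}\phi_l^2=m$ whenever $m\le N$ or $m$ is a power of 2. So (H2) holds with $C_\phi^2=2$ and $\phi_\pm=g_2=1$.

Let $f_1=\mathbf 1_{[0,1/N)}$ and $f_j=0$ for $j>1$. Then $a_{1l}=1/N$ for $l<N$, and all other coefficients vanish. Hence $b=0$ and $\|a\|^2=1/N=n^{-1/3}$. Since $\sum_{i\le N}i^4\le N^5/3$, (H1) holds with $r_1=\nu_1=2$ and $C_a^2=n/3$.

Let $W=z^{5/2}\eta\zeta$, where $\eta$ is Bernoulli$(z^{-5})$ and $\zeta$ is an independent uniform vector in $\{\pm1\}^p$. Then $\Omega=I$, and for $k=1$ we may take $U^2=V=z^5$.

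The condition $n\ge3C_a^2g_2s\omega_s$ holds. The other lower bounds on $n$ are $O(z^{11}\log z)=o(n)$. The conditions on $p$ and (A6) hold for large $z$. So all hypotheses of [KP, Theorem 2] are met, and
$$\Delta=O(C_a^{2/5}n^{-4/5})=O(n^{-3/5}).$$

**Three likely events.** Each of the following has probability tending to one.

1. $\max_G\|X_G^\top e\|\le\delta/4$. This follows from (11), whose right side is at most $\delta/4$ for any $C_\omega$, because $\sigma=1/12$.
2. The $n\times p$ matrix $S$ with rows $\zeta_i^\top$ satisfies $SS^\top\succeq\frac p2I$. Indeed, the expected squared Frobenius norm of $SS^\top/p-I$ is at most $n^2/p\to0$.
3. The number $n_0$ of indices $i$ with $\eta_i=1$ and $t_i<1/N$ is at most $2z^3$. Indeed, $n_0$ is binomial with mean $z^3$.

Work on their intersection. By the second event, every $w\in\mathbb R^n$ equals $S\theta$ for $\theta=S^\top(SS^\top)^{-1}w$, and
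$$\|\theta\|_1\le\sqrt p\,\|\theta\|\le\sqrt2\,\|w\|.\tag{12}$$

**A cheaper representation.** Put $T=\sqrt n/2$. The interval $[0,1/N)$ is the union of $T/N$ dyadic intervals $I$ of length $1/T$. Their Haar wavelets $\psi_I$ have index at most $L$ and equal $\pm\sqrt T$ on $I$.

Let $n_I$ count the indices $i$ with $\eta_i=1$ and $t_i\in I$. Set $w^I_i=\zeta_{i1}/\psi_I(t_i)$ for these indices, and $w_i^I=0$ otherwise. Choose $\theta_I$ as in (12) with $S\theta_I=w^I$. Let $a'$ be the coefficient vector of the vector function $\sum_I\theta_I\psi_I$.

By construction $Xa'=Xa$. By Cauchy–Schwarz,
$$\|a'\|_{2,1}\le\sum_I\|\theta_I\|_1\le\sum_I\sqrt{2n_I/T}\le\sqrt{2n_0/N}\le2z^{-1/2}.$$

**The block Lasso misses the signal.** Since $y=Xa'+e$, the inequality $F(\hat a)\le F(a')$ and the first event give
$$\|\hat a\|_{2,1}\le\tfrac12\|\hat a-a'\|_{2,1}+\|a'\|_{2,1}.$$
Hence $\|\hat a\|_{2,1}\le3\|a'\|_{2,1}\le6z^{-1/2}$. It follows that
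$$\langle\hat a,a\rangle\le\|\hat a\|_{2,1}\max_G\|a_G\|\le\frac{6\sqrt{d+1}}{\sqrt z\,N}=o(1/N).$$
Therefore $\|\hat f-f\|^2\ge\|a\|^2-2\langle\hat a,a\rangle\ge(1-o(1))\,n^{-1/3}$. ∎

**Remarks.** The same argument rules out every larger $\delta$. The radius $C_a$ grows with $n$, which the printed theorem permits, since it is non-asymptotic and explicit in $C_a$. Replacing $(W,f)$ by $(C_aW,f/C_a)$ gives an equivalent counterexample with radius 1.

The faulty step in [KP] is their Lemma 3, whose proof is a reference to [BRT, Lemma 4.1]. Its cone is defined through blocks, but the available sparse eigenvalue bounds have an order counted in covariates. In our example, $a'-a$ lies in that cone and in the kernel of $X$.

## 5. The example designs of [KP]

Take $k=s+s_0$, as printed, and assume (H1)–(H5) and $C_\omega\ge12$. In the following cases the **unmodified** block Lasso satisfies (1) with probability at least $1-6p^{-\mu}$.

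**Canonical vectors (their Example 3).** If $W$ has at most one non-zero coordinate, then $X^\top X$ is block diagonal across covariates. On the event of Lemma 3 we then have $\hat m=p$, so Theorem 1(i) covers the block Lasso with no further condition.

**Gaussian and Rademacher vectors (their Examples 1 and 2).** More generally, suppose that $\Omega\succeq\omega I$ and $\mathbb E(x^\top W)^4\le H(x^\top\Omega x)^2$ for all $x$. Both examples have $H=3$. Keep $H,C_a,C_\phi,\phi_\pm,\omega,\omega_1$ fixed, and suppose that $L\ell=o(n^{11/20})$. This covers $L\asymp\sqrt n$ with $\mu$ fixed and $p$ polynomial in $n$. Then the claim holds for all large $n$.

To prove this we use [O, Theorem 3.1], which gives the following for a numerical constant $C$. If a random vector $Z\in\mathbb R^m$ satisfies $\mathbb E\langle Z,u\rangle^4\le H'(\mathbb E\langle Z,u\rangle^2)^2$ for all $u$, and $n\ge CH'(m+x)$, then independent copies satisfy $\frac1n\sum_iZ_iZ_i^\top\succeq\frac14\mathbb EZZ^\top$ with probability at least $1-2e^{-x}$.

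Take $Z=W\otimes\phi(t)$, so that $\mathbb EZZ^\top\succeq4\lambda I$. For a coefficient vector $u$, put $Q(t)=\|\Omega^{1/2}\sum_lu_{\cdot l}\phi_l(t)\|^2$. Then
$$\mathbb E\langle Z,u\rangle^2=\mathbb EQ,\qquad\mathbb E\langle Z,u\rangle^4\le H\,\mathbb EQ^2,\qquad\sup_tQ\le\frac{C_\phi^2(L+1)}{\phi_-}\,\mathbb EQ.$$
So we may take $H'=O(L)$.

Let $q=\lceil1+32(\bar\lambda/\lambda)D\rceil$. By (6), (10) and $\tau^2\ge1/(n\lambda)$, we have $q=O(kn^{1/5})=O(n^{9/20})$. Apply the cited bound to each of the at most $e^{2q\ell}$ sets of $q$ blocks (or to all blocks, if there are fewer), with $m\le2q\ell$ and $x=4q\ell$. Its sample size condition holds for large $n$, since $Lq\ell=o(n)$.

Thus the hypothesis of Lemma 1(b) holds except with probability $2e^{-2q\ell}\le p^{-\mu}$. The conclusion of Section 3 now gives (1). ∎
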